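\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=20mm,vmargin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\gh}{\mathrm{GH}}
\newcommand{\hd}{\mathrm H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{arXiv:#1}}
\title{Contractibility of the Gromov--Hausdorff cloud\\ of a Hyers--Ulam stable space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Call a metric space stable if its approximate isometries are uniformly
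close to isometries. We prove that every set of points in the
Gromov--Hausdorff cloud of a stable space contracts in that cloud. The
entire cloud, which is a proper class, is contractible under a further
condition that holds for all Banach spaces and for all proper spaces with
cocompact or discrete isometry group. This extends Mikhailov's theorem
from normed spaces to Euclidean cones, irreducible higher rank symmetric
spaces, Teichm\"uller spaces and mapping class groups. The uniformity in
the definition of stability cannot be dropped.
\end{abstract}

\section{Introduction}

The \emph{cloud} $[X]$ of a metric space $X$ consists of all metric spaces
at finite Gromov--Hausdorff distance from $X$, taken modulo distance zero.
M.~Gromov asserted that such moduli spaces are complete and contractible
\cite[p.~78]{Gromov}. Completeness was established by S.~A.~Bogatyy and
A.~A.~Tuzhilin \cite{BT}. Contractibility depends on $X$.
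I.~N.~Mikhailov \cite{M} showed that the cloud of a normed space strongly
deformation retracts onto that space; he also reports Bogatyy's theorem on
the contractibility of sparse clouds. In the other direction, Mikhailov,
A.~V.~Naianzin and B.~A.~Nesterov \cite{MNN} found a cloud homotopy
equivalent to a circle, and decided which clouds are contractible in a
family of ultrametric spaces.

The proof in \cite{M} rests on the linear structure of the space, its
dilations, and the stability of its isometries. We start from stability
alone. Let $G$ be the group of surjective isometries of $X$, and put
\[
 \varphi(\delta)=\sup_{\dis Q\le\delta}\ \inf_{g\in G}\
 \sup_{(x,x')\in Q}d(gx,x'),
\]
where $Q$ runs over the correspondences between $X$ and itself. Following
the problem of Hyers and Ulam \cite{HU}, call $X$ \emph{stable} if
$\varphi(\delta)<\infty$ for every $\delta>0$.

We call $X$ \emph{tame} if its isometries of bounded displacement behave,
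up to bounded errors, like translations of a normed space. The precise
definition, in terms of \emph{linearizations}, is in
Section~\ref{sec:prelim}. Banach spaces are tame, and so is every proper
metric space whose isometry group is cocompact or discrete.

\begin{theorem}\label{thm:main}
Let $X$ be a stable metric space.
\begin{enumerate}
\item[\textup{(a)}] For every set $\cA$ of points of $[X]$, the inclusion
$\cA\to[X]$ is null-homotopic. In particular, all homotopy groups of $[X]$
vanish.
\item[\textup{(b)}] If $X$ is tame, then the entire cloud $[X]$ is
contractible.
\item[\textup{(c)}] If $X$ is tame, has an exact $R$-linearization for some
$R>0$, and $\varphi(\delta)\to0$ as $\delta\to0$, then $[X]$ strongly
deformation retracts onto the point $X$.
\end{enumerate}
\end{theorem}

The theorem of \cite{M} is the first case of the following corollary.

\begin{corollary}\label{cor:examples}
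The cloud $[X]$ strongly deformation retracts onto $X$ if $X$ is
\begin{enumerate}
\item[\textup{(i)}] a real or complex normed space;
\item[\textup{(ii)}] a closed cone in Euclidean space $\R^n$, not
necessarily convex, with the restricted metric;
\item[\textup{(iii)}] a finitely generated group with a stable word metric,
for instance the extended mapping class group of a closed oriented surface
of genus at least $2$ with any word metric.
\end{enumerate}
The cloud $[X]$ is contractible if $X$ is
\begin{enumerate}
\item[\textup{(iv)}] a simply connected Riemannian symmetric space with no
real or complex hyperbolic de Rham factor;
\item[\textup{(v)}] the Bruhat--Tits building of a simple algebraic group
of rank at least $2$ over a nonarchimedean local field;
\item[\textup{(vi)}] the Teichm\"uller space of a closed oriented surface of
genus at least $2$, with the Teichm\"uller metric.
\end{enumerate}
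\end{corollary}

For normed spaces, \cite{M} needs only that each approximate isometry is at
\emph{some} finite distance from an isometry. In general this is not
enough.

\begin{theorem}\label{thm:sharp}
There is a proper metric space $X$ such that every self-correspondence of
finite distortion is at finite distance from the identity, but the inclusion
of some compact subset into $[X]$ is not null-homotopic.
\end{theorem}

Parts (a) and (b) of Theorem~\ref{thm:main} differ because a cloud is a
proper class. The homotopy in (a) passes through spaces whose cardinality
grows with $\cA$, and we do not know whether tameness can be omitted from
(b). We do not settle the case of real or complex hyperbolic space, and we
do not recover the criterion of \cite{MNN}, which includes unstable spaces.

For (b) and (c) we keep from \cite{M} the plan of thickening a space
$Y\in[X]$ and then rescaling. The thickening is built from all approximate
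isometries from $X$ to $Y$ at once. It is close to a bundle with fibre $X$,
and we rescale the base and the twisting of this bundle while leaving the
fibre alone. For (a) the twisting cannot be rescaled. We instead place all
the spaces of $\cA$ on a single tree and deform each of them to the same
space associated with that tree.

\section{Preliminaries}\label{sec:prelim}

\subsection*{Metric conventions}
As in \cite{M}, the spaces under consideration are nonempty and belong to a
fixed universe, and a cloud is an ordinary metric space in a larger
universe. A \emph{set} in Theorem~\ref{thm:main}(a) means a \emph{small}
subset of the cloud, one whose cardinality lies in the first universe.
A pseudometric space stands for its metric quotient.

A correspondence is a relation $Q\subset Y\times Z$ that projects onto both
factors. Its distortion $\dis Q$ is the supremum of
$|d(y,y')-d(z,z')|$ over $(y,z),(y',z')\in Q$, and
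$2d_{\gh}(Y,Z)=\inf_Q\dis Q$. The distortion of a map is that of its graph.
For maps $p,q$ into a metric space, $d_\infty(p,q)=\sup_xd(p(x),q(x))$. Put
\[
 D(Y)=2d_{\gh}(Y,X),\qquad B_\delta=\{Y\in[X]:D(Y)<\delta\}.
\]

For stable $X$, put $r(\delta)=3\delta+\int_1^2\varphi(4t\delta)\,dt$. This
function is continuous and increasing, and
$r(\delta)\ge\varphi(4\delta)+3\delta$. It tends to zero at zero if
$\varphi$ does. For every self-correspondence $Q$ of $X$ with
$\dis Q\le4\delta$ there is $g\in G$ such that
\begin{equation}\label{eq:stable}
 d(gx,x')\le r(\delta)-2\delta\qquad((x,x')\in Q).
\end{equation}

\subsection*{Linearizations}
The \emph{displacement} of $g\in G$ is $|g|=d_\infty(g,\mathrm{id})$. The
set $G_R=\{g:|g|\le R\}$ is symmetric and invariant under conjugation. An
\emph{$R$-linearization} of $X$ consists of a normal subgroup $N$ of $G$
containing $G_R$, a real normed space $V$ (possibly zero) on which $G$ acts
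by linear isometries, and a homomorphism $\pi:N\to V$ with
$\pi(gng^{-1})=g\pi(n)$. We require that for some $M>0$
\[
 \|\pi(n)\|\le M\quad(n\in G_R),\qquad
 |n|\le\|\pi(n)\|+M\quad(n\in N),\qquad V=\pi(N)+V_M,
\]
where $V_M$ is the closed ball of radius $M$ about $0$. The linearization
is \emph{exact} if $\pi$ is bijective and $|n|=\|\pi(n)\|$ for all $n\in N$.
The space $X$ is \emph{tame} if it has an $R$-linearization for every $R>0$.

The next lemma lets all of $V$ act, just as one passes from $\Z$ to $\R$.
Put $m=0$ for an exact linearization and $m=M$ otherwise.

\begin{lemma}\label{lem:fibre}
There are a metric space $\widetilde X$, isometric actions
$\xi\mapsto g\xi$ of $G$ and $\xi\mapsto\xi+v$ of $V$ on it, and a
$G$-equivariant map $\iota:X\to\widetilde X$ with $\dis\iota\le m$, such that
\[
 g(\xi+v)=g\xi+gv,\quad d(\xi+v,\xi)\le\|v\|,\quad
 \iota(nx)=\iota(x)+\pi(n),\quad \widetilde X=\iota(X)+V_m .
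\]
Thus $\widetilde X\in[X]$, and $\widetilde X$ is isometric to $X$ in the
exact case.
\end{lemma}
\begin{proof}
Give $X\times V$ the sum metric, and let $N$ act on it by the isometries
$(x,v)\mapsto(nx,v-\pi(n))$. Let $\widetilde X$ be defined by the distance
between orbits,
\[
 d((x,v),(x',v'))=\inf_{n\in N}\bigl(d(nx,x')+\|v-\pi(n)-v'\|\bigr).
\]
The maps $(x,v)\mapsto(gx,gv)$ and the translations of $V$ permute the
orbits, so they act isometrically on $\widetilde X$. Set $\iota(x)=(x,0)$.
This map is $1$-Lipschitz, and
$d(nx,x')+\|\pi(n)\|\ge d(x,x')-|n|+\|\pi(n)\|\ge d(x,x')-m$.
The four displayed properties follow from the definitions.
\end{proof}

\subsection*{Reduction to bounded sets}
We use a standard telescope argument; compare \cite{AE}.

\begin{lemma}\label{lem:telescope}
Let $\cA\subset[X]$, and let $\cA_1\subset\cA_2\subset\cdots$ be nonempty
subsets of $[X]$ with $\cA\cap B_n\subset\cA_n$. If every inclusion
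$\cA_n\to\cA_{n+1}$ is null-homotopic, then so is $\cA\to[X]$.
\end{lemma}
\begin{proof}
Form the mapping telescope from the cylinders $\cA_n\times[n,n+1]$. The
inclusion of $\cA$ factors through it by $Y\mapsto(Y,D(Y)+2)$. This map is
continuous because the closed sets $\{n\le D+2\le n+1\}$ form a locally
finite cover. The homotopy type of a telescope is unchanged if we replace
the bonding maps by homotopic ones, omit the first map, or compose the maps
in consecutive pairs \cite[proof of Proposition~A.11]{Hatcher}. We may
therefore make the maps constant, factor each through a point, and keep
only these points. The resulting telescope is a ray.
\end{proof}

\section{Charts on the cloud}\label{sec:charts}

In this section and the next, $X$ is stable, and we treat two settings
together.
\begin{enumerate}
\item[(A)] We are given $\delta>0$ and a $35r(\delta)$-linearization. Put
$\cU=B_\delta$, $\delta_Y=\delta$ and $K=M/(5r(\delta))$.
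\item[(B)] We are given an exact $R$-linearization, and $\varphi$ tends to
zero at zero. Choose $\delta_0>0$ with $35r(2\delta_0)\le R$. Put
$\cU=B_{\delta_0}\setminus\{X\}$, $\delta_Y=2D(Y)$ and $K=7$.
\end{enumerate}
For $Y\in\cU$ set $r_Y=r(\delta_Y)$ and $T_Y=5r_Y$. The three parameters are
positive and continuous on $\cU$, and $D(Y)<\delta_Y$. We omit the subscript
when $Y$ is fixed. In both settings,
\begin{equation}\label{eq:small}
 |g|\le7T\quad\Longrightarrow\quad g\in N\ \text{ and }\ \|\pi(g)\|\le KT .
\end{equation}

Let $E_Y$ be the convex set of $1$-Lipschitz functions on $Y$ that differ
from the functions $d(y,\cdot)$ by bounded functions, with the supremum
metric. Identify $y$ with $d(y,\cdot)$. Write $Y^\rho$ for the union of the
closed $\rho$-balls in $E_Y$ about the points of $Y$.

Suppose that $P\subset Y\times Z$ is a correspondence with
$\dis P\le\varepsilon$. Pulling functions back to $P$ realizes $E_Y$ and
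$E_Z$ isometrically in one space of functions. There
$\|y-z\|\le\varepsilon$ for $(y,z)\in P$. Moreover, each $u\in E_Y$ is within
$\varepsilon$ of a point of $E_Z$, and conversely. Indeed, the
$1$-Lipschitz function
\[
 u'(z)=\inf_{(y',z')\in P}\bigl(u(y')+d(z',z)\bigr)
\]
satisfies $u(y)-\varepsilon\le u'(z)\le u(y)$ for $(y,z)\in P$. If
$\|u-y\|\le\rho$, then $\|u'-z\|\le\rho+2\varepsilon$. Moving $u'$ along the
segment to $z$ gives
\begin{equation}\label{eq:neighborhood}
 d_{\hd}(Y^\rho,Z^\sigma)\le3\varepsilon+|\rho-\sigma| .
\end{equation}

For a map $j:X\to Y$, let $e(j)$ be the infimum of the distortions of
correspondences containing its graph, and put
$w(j)=\min\{1,\,2-e(j)/\delta\}$. Since $D(Y)<\delta$, every point of $Y$ is
a value of some $j$ with $w(j)=1$. A \emph{chart} is a map $p:X\to E_Y$ such
that
\[
 d_\infty(p,j)\le2r\,w(j)\quad\text{for some $j$ with $w(j)>0$.}
\]
We call such a $j$ a \emph{centre} of $p$. Let $\cM_Y$ be the set of charts.
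The group $G$ acts on it by $g\cdot p=p\circ g^{-1}$ and preserves
$d_\infty$. The images of the charts have union $Y^{2r}$, and each chart has
distortion at most $2\delta+4r\le T$.

\begin{lemma}\label{lem:charts}
For any $p,q\in\cM_Y$ there is $g\in G$ with $d_\infty(g\cdot q,p)\le T$.
For fixed $Y\in\cU$ and variable $Z\in\cU$, the Hausdorff distance between
$\cM_Y$ and $\cM_Z$, measured with $d_\infty$ in the realization given by
$P$, tends to zero with $\dis P$.
\end{lemma}
\begin{proof}
Let $w(j),w(j')>0$. Take correspondences $Q,Q'$ of distortion less than
$2\delta$ containing the two graphs. Apply \eqref{eq:stable} to the set of
pairs $(x,x')$ such that $(x,y)\in Q$ and $(x',y)\in Q'$ for some $y$.
Taking $y=j(x)$, we get $d(j'(gx),j(x))\le d(gx,x')+2\delta\le r$. Thus
$d_\infty(j'\circ g,j)\le r$, which gives the first assertion with the
constant $2r+r+2r=T$.

It follows also that every chart $p$ has a centre $j$ with $w(j)\ge1/2$.
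For if $w(j)<1/2$, then $d_\infty(p,j)\le r$, and $j$ is within $r$ of a map
$j'\circ g$ of weight $1$, which is then a centre of $p$.

Take such a centre, let $\dis P\le\varepsilon$, and choose $\bar j:X\to Z$
with $(j(x),\bar j(x))\in P$ for all $x$. Composition with $P$ gives
$e(\bar j)\le e(j)+\varepsilon$. As $\varepsilon\to0$ we have
$\delta_Z\to\delta_Y$ and $r_Z\to r_Y$. Since $e(j)\le2\delta_Y$, we obtain
$w(\bar j)\ge w(j)-o(1)>0$, uniformly in $p$. Choose $\bar p:X\to E_Z$ within
$\varepsilon$ of $p$. Then
\[
 d_\infty(\bar p,\bar j)\le2r_Yw(j)+2\varepsilon\le2r_Zw(\bar j)+o(1).
\]
Moving $\bar p$ by $o(1)$ towards $\bar j$ produces a chart of $Z$. The same
estimates apply from $Z$ to $Y$.
\end{proof}

\paragraph{Classes of charts.}
Suppose that $g\cdot q$ and $g'\cdot q$ are both within $3T$ of a chart $p$.
Since $\dis q\le T$, we have $|g^{-1}g'|\le7T$. By \eqref{eq:small},
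\begin{equation}\label{eq:coset}
 g^{-1}g'\in N,\qquad\|\pi(g^{-1}g')\|\le KT .
\end{equation}
Write $p\sim q$ if $d_\infty(n\cdot q,p)\le T$ for some $n\in N$. By
Lemma~\ref{lem:charts} and \eqref{eq:coset}, replacing $T$ by $3T$ in this
definition gives the same relation. Hence $\sim$ is an equivalence
relation. Its classes are $N$-invariant. The group $G$ permutes them because
$N$ is normal, and does so transitively by Lemma~\ref{lem:charts}. In
particular, the images of the charts in any one class have union $Y^{2r}$.

We need a pseudometric on each class that sees the norm of $V$.

\begin{lemma}\label{lem:alpha}
Every class $C_Y\subset\cM_Y$ carries a pseudometric $\alpha$ such that
each $g\in G$ maps $C_Y$ isometrically onto $g\cdot C_Y$, and
\begin{equation}\label{eq:alpha}
 \alpha(n\cdot p,p)=2\|\pi(n)\|,\qquad
 \alpha(p,p')\le6KT\quad\text{if }d_\infty(p,p')\le T .
\end{equation}
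Fix $Y$, $C_Y$ and $0<\eta<T_Y/4$. If $\dis P$ is small enough, there is a
class $C_Z$ such that the pairs with $d_\infty(p,\bar p)<\eta$ form an
$N$-invariant correspondence between $C_Y$ and $C_Z$ whose distortion for
$\alpha$ is at most $8K\eta$.
\end{lemma}
\begin{proof}
For $p,q\in C_Y$ and $\ell\in V^*$ with $\|\ell\|\le1$, put
\begin{align*}
 h_{q,\ell}(p)&=\sup\bigl\{\ell(\pi(n))-Kd_\infty(n\cdot q,p):
   n\in N,\ d_\infty(n\cdot q,p)\le3T\bigr\},\\
 \alpha(p,p')&=2\sup_{q,\ell}|h_{q,\ell}(p)-h_{q,\ell}(p')| .
\end{align*}
Among the elements $n$ allowed in the first supremum there is one with
$d_\infty(n\cdot q,p)\le T$. By \eqref{eq:coset}, the values of
$\ell(\pi(n))$ at any two allowed elements differ by at most $KT$.
Consequently the supremum does not change if $3T$ is replaced by $2T$, and
\[
 \ell(\pi(n))-2KT\le h_{q,\ell}(p)\le\ell(\pi(n))+KT
\]
for every allowed $n$. If $d_\infty(p,p')\le T$, some $n$ is allowed for
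both $p$ and $p'$, so $\alpha(p,p')\le6KT$. Changes of variable give
\[
 h_{q,\ell}(n\cdot p)=h_{q,\ell}(p)+\ell(\pi(n)),\qquad
 h_{g\cdot q,\,\ell\circ g^{-1}}(g\cdot p)=h_{q,\ell}(p).
\]
These identities and the Hahn--Banach theorem prove \eqref{eq:alpha} and the
assertion about $G$. By \eqref{eq:alpha}, $\alpha$ is finite on $C_Y$.

For small $\dis P$ we have $d_{\hd}(\cM_Y,\cM_Z)<\eta$,
$2T_Y+2\eta\le3T_Z$ and $2T_Z+2\eta\le3T_Y$. Let $p,q\in\cM_Y$ be within
$\eta$ of $\bar p,\bar q\in\cM_Z$, respectively. The numbers
$d_\infty(n\cdot q,p)$ and $d_\infty(n\cdot\bar q,\bar p)$ differ by at most
$2\eta$. Hence $p\sim q$ if and only if $\bar p\sim\bar q$, and this
determines $C_Z$. An element $n$ that meets the threshold $2T$ on one side
meets the threshold $3T$ on the other. Therefore
$|h_{q,\ell}(p)-h_{\bar q,\ell}(\bar p)|\le2K\eta$, which gives the bound
$8K\eta$.
\end{proof}

\section{The three steps of the contraction}\label{sec:steps}

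Let $Y\in\cU$ and choose a class $C_Y$. Fix $p_0\in C_Y$, and put
\[
 S=\{p\in C_Y:d_\infty(p,p_0)\le T\},\qquad A=12KT .
\]
The set $S$ meets every $N$-orbit in $C_Y$, and its $\alpha$-diameter is at
most $A$. It will be used in estimates only. We compare $Y$ with a nearby
$Z$ by the correspondence of Lemma~\ref{lem:alpha}.

\subsection*{Step 1. Thicken \(Y\)}
The spaces $Y^{2rt}$, $0\le t\le1$, join $Y$ to $Y^{2r}$. By
\eqref{eq:neighborhood}, this path is $2r$-Lipschitz in $t$ and depends
continuously on $Y$, uniformly in $t$.

\subsection*{Step 2. Deform the thickening to a bundle}
For $0\le s\le1$, let $W_s(Y)$ be the set $C_Y\times\widetilde X$ with the
pseudometric
\begin{equation}\label{eq:k}
 k_s((p,\xi),(p',\xi'))=\inf_{n\in N}
 \bigl(s\,\alpha(n\cdot p,p')+d(\xi+s\pi(n),\xi')\bigr).
\end{equation}
This is the distance between orbits of the action
$(p,\xi)\mapsto(n\cdot p,\xi+s\pi(n))$, which preserves $s\alpha+d$. So
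$S\times\widetilde X$ has the same metric quotient as $W_s(Y)$ for every $s$.

Let $p,p'\in S$. The term with $n=1$ in \eqref{eq:k} is at most
$d(\xi,\xi')+sA$. By \eqref{eq:alpha} we have
$\alpha(n\cdot p,p')\ge2\|\pi(n)\|-A$, so the general term is at least
$d(\xi,\xi')+s(\|\pi(n)\|-A)$. Thus, on $S\times\widetilde X$,
\begin{equation}\label{eq:gauge}
 |k_s-d(\xi,\xi')|\le A,\quad\text{and the infimum in \eqref{eq:k} may be
 restricted to }\|\pi(n)\|\le2A .
\end{equation}

On $C_Y\times X\times V_m$ consider the two pseudometrics
\[
 a=\|p(x)-p'(x')\|,\qquad b=k_1\bigl((p,\iota(x)+v),(p',\iota(x')+v')\bigr)
\]
between $(p,x,v)$ and $(p',x',v')$. Their metric quotients are $Y^{2r}$ and
$W_1(Y)$. The second step is the path $(1-t)a+tb$, $0\le t\le1$.

Neither pseudometric changes when one argument $(p,x,v)$ is replaced by
$(n\cdot p,nx,v)$. To estimate $a-b$ we may therefore assume $p,p'\in S$.
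Comparison with $p_0$ gives $|a-d(x,x')|\le3T$. By \eqref{eq:gauge} and
Lemma~\ref{lem:fibre}, $|b-d(x,x')|\le A+3m$. Hence the path is
$(3T+A+3m)$-Lipschitz in $t$. Matching $(p,x,v)$ with $(\bar p,x,v)$ changes
$a$ by at most $2\eta$. It changes $b$ by at most $8K\eta$, because the
correspondence is $N$-invariant. So the path depends continuously on $Y$,
uniformly in $t$.

\subsection*{Step 3. Collapse the bundle to its fibre}
Follow $W_s(Y)$ as $s$ decreases from $1$ to $0$. By \eqref{eq:k},
$W_0(Y)=\widetilde X$. If $p,p'\in S$ and $\|\pi(n)\|\le2A$, then
$\alpha(n\cdot p,p')\le5A$. So \eqref{eq:gauge} gives
$|k_s-k_{s'}|\le7A|s-s'|$ on $S\times\widetilde X$. Matching $(p,\xi)$ with
$(\bar p,\xi)$ changes $k_s$ by at most $8K\eta$. This path is therefore
$7A$-Lipschitz, and it too depends continuously on $Y$, uniformly in time.

\paragraph{Joining the three steps.}
Any other class is $g\cdot C_Y$ for some $g\in G$. The diagonal action of
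$g$ identifies the spaces of Steps 2 and 3 for the two classes, so the
choice of class is immaterial. The estimates in $Y$ also apply to two
representatives of one point of $\cU$, and show that they give the same path
in the cloud. Concatenating the steps, we obtain a jointly continuous map
$\Phi:\cU\times[0,1]\to[X]$ with
\begin{equation}\label{eq:track}
 \Phi(Y,0)=Y,\qquad\Phi(Y,1)=\widetilde X,\qquad
 d_{\gh}(\Phi(Y,t),Y)\le(4+96K)T_Y+3m .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and \textup{(c)}]
If $X$ is tame, setting (A) is available for every $\delta$. By
\eqref{eq:track}, each ball $B_\delta$ contracts inside a larger ball. Apply
Lemma~\ref{lem:telescope} to $\cA=[X]$ and a rapidly increasing sequence of
balls. This proves (b).

Under the hypotheses of (c), setting (B) is available as well. There
$\widetilde X=X$, $m=0$, and $T_Y\to0$ as $Y\to X$. By \eqref{eq:track}, the
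formula $\Phi(X,t)=X$ extends $\Phi$ continuously to $B_{\delta_0}$. Thus
this neighbourhood deforms in $[X]$ to the point $X$, keeping $X$ fixed. The
function $\min\{1,D/\delta_0\}$ vanishes only at $X$ and equals $1$ outside
the neighbourhood. These two facts are Str\o m's criterion for the inclusion
$\{X\}\to[X]$ to be a cofibration \cite[Theorem~2]{Strom}. By (b) this
inclusion is a homotopy equivalence, so $\{X\}$ is a strong deformation
retract \cite[Corollary~0.20]{Hatcher}.
\end{proof}

\section{A contraction along a tree}\label{sec:tree}

We now assume only that $X$ is stable, and prove
Theorem~\ref{thm:main}(a). It is enough to contract each small bounded
subset containing $X$ by a homotopy with bounded image. Indeed, that image
is again small. For an arbitrary small $\cA$ we can then apply
Lemma~\ref{lem:telescope}, with $\cA_1=(\cA\cap B_1)\cup\{X\}$ and with
$\cA_{n+1}$ the union of $\cA\cap B_{n+1}$ and the image of a contraction of
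$\cA_n$.

So let $\cA$ be small, with $X\in\cA\subset B_\delta$. Put $r=r(\delta)$ and
$c=3r+4\delta$.

\subsection*{A common underlying set}
Fix a representative of each point of $\cA$, using $X$ itself for its own
point. Let $\Lambda$ be an infinite set at least as large as each of them.
For $Y\in\cA$ choose a map $\Lambda\to Y$ all of whose fibres have
cardinality $|\Lambda|$, and let $d_Y$ denote the induced pseudometric on
$\Lambda$. Two such maps differ by a permutation of $\Lambda$. Given a
correspondence $P\subset Y\times Z$, choose a map $\Lambda\to P$ of the same
kind. Its two coordinates are again of this kind. Hence there is a
permutation $\gamma$ of $\Lambda$ with
\begin{equation}\label{eq:permutation}
 |d_Y(\lambda,\lambda')-d_Z(\gamma\lambda,\gamma\lambda')|\le\dis P
 \qquad(\lambda,\lambda'\in\Lambda).
\end{equation}

Let $\Gamma$ be the free group on the set of permutations of $\Lambda$. It
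acts on $\Lambda$, and on the surjections $f:\Lambda\to X$ by
$f\mapsto f\circ\gamma^{-1}$. Let $I$ be the product of $\Gamma$ and the set
of these surjections, with the diagonal action. Write $f_i$ for the second
coordinate of $i\in I$. The action is free and $\Gamma$ has no element of
order two, so no element of $\Gamma$ interchanges two points of $I$.

Call $i,i'$ \emph{compatible} if the self-correspondence
$\{(f_i\lambda,f_{i'}\lambda):\lambda\in\Lambda\}$ of $X$ has distortion at
most $4\delta$. This correspondence is the same for $\gamma i,\gamma i'$.
Apply \eqref{eq:stable} to one pair in each orbit of unordered compatible
pairs. We obtain $g_{ii'}\in G$, for all compatible pairs, such that
\begin{equation}\label{eq:transition}
 d_\infty(g_{ii'}f_i,f_{i'})\le r,\qquad g_{ii}=1,\qquad
 g_{i'i}=g_{ii'}^{-1},\qquad g_{\gamma i,\gamma i'}=g_{ii'} .
\end{equation}
As $f_i$ is onto, $d_\infty(g_{i'i''}g_{ii'},g_{ii''})\le3r$ for pairwise
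compatible $i,i',i''$.

Let $\dis_Y f_i$ be the distortion of $f_i$ on $(\Lambda,d_Y)$, and put
\[
 w_Y(i)=\max\bigl\{0,\min\{1,\,2-\delta^{-1}\dis_Yf_i\}\bigr\}.
\]
Two indices with positive $w_Y$ are compatible. By \eqref{eq:permutation}
with $Z=X$, some index has $w_Y(i)=1$.

\subsection*{The tree}
Let $\cT$ be the following bipartite labelled tree. Each black vertex has a
label $Y\in\cA$ and exactly one edge with label $(Y,i)$ for each $i\in I$.
Each white vertex has a countably infinite number of edges with each label
in $\cA\times I$. These rules determine the tree rooted at a white vertex up
to labelled isomorphism. If an edge is deleted, the component of its white
end obeys the same rules, and so is another copy of this rooted tree.

Give an edge with label $(Y,i)$ the weight $w_Y(i)$. Let $w(u,v)$ be the
least weight on the path from $u$ to $v$, with $w(u,u)=1$. Suppose that $u,v$
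are white and $w(u,v)>0$. At each black vertex this path enters by an edge
with some index $i$ and leaves by an edge with a compatible index $i'$. Let
$g_{uv}$ be the composition of the isometries $g_{ii'}$, applied in the
order in which they are met. This is the device used for Rolli's
quasimorphisms on free groups \cite{Rolli}: errors arise only at the centre
of a tripod.

Fix a black vertex $o$ with label $Y$, and let $\Omega$ be the set of white
vertices $v$ with $w(o,v)>0$. If the path from $o$ to $v\in\Omega$ starts
with the edge $(Y,i)$, whose white end is $v_i$, put $F_v=g_{v_iv}f_i$. This
map of $(\Lambda,d_Y)$ onto $X$ has distortion less than $2\delta$. For
$u,v,v'\in\Omega$,
\begin{equation}\label{eq:tripod}
 d_\infty(g_{vv'}g_{uv},g_{uv'})\le3r,\qquad
 d_\infty(g_{vv'}F_v,F_{v'})\le3r .
\end{equation}
Indeed, the factors along the leg from the median of $u,v,v'$ to $v$ cancel
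in $g_{vv'}g_{uv}$. If the median is white, what remains is $g_{uv'}$. If it
is black, we use the bound for three compatible indices; composition with
isometries on either side preserves $d_\infty$. For the second inequality,
apply the first with $u=v_i$ when $v,v'$ lie behind the same edge at $o$.
Otherwise $g_{vv'}F_v=g_{v_{i'}v'}g_{ii'}f_i$, and \eqref{eq:transition}
applies.

\begin{lemma}\label{lem:tree-metric}
The formulas
\begin{align*}
 d((v,x),(v',x'))&=d_X(g_{vv'}x,x')+c\,\mathbf 1_{v\ne v'},\\
 d(\lambda,(v,x))&=c+\inf_{\lambda'\in\Lambda}
    \bigl(d_Y(\lambda,\lambda')+d_X(F_v\lambda',x)\bigr)
\end{align*}
extend $d_Y$ to a pseudometric on $U_Y=\Lambda\sqcup(\Omega\times X)$. Every
point of $U_Y$ is within $c$ of a point of $\Lambda$, and within $c$ of a
point of each copy $\{v\}\times X$.
\end{lemma}
\begin{proof}
Since $\dis F_v<2\delta$,
\begin{equation}\label{eq:mixed}
 c-2\delta\le d(\lambda,(v,x))-d_X(F_v\lambda,x)\le c .
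\end{equation}
For three points of $\Omega\times X$ over distinct vertices, the triangle
inequalities follow from \eqref{eq:tripod} and $c\ge3r$. If two of the
vertices coincide, the isometries compose exactly. For
$\lambda,\lambda',(v,x)$, note that the second formula is $1$-Lipschitz in
$\lambda$; the remaining inequality follows from \eqref{eq:mixed} and
$2(c-2\delta)\ge2\delta$. For $\lambda,(v,x),(v,x')$, use that it is
$1$-Lipschitz in $x$, together with \eqref{eq:mixed}. Finally take
$\lambda,(v,x),(v',x')$ with $v\ne v'$. By \eqref{eq:tripod}, the numbers
\[
 d_X(F_v\lambda,x),\qquad d_X(F_{v'}\lambda,x'),\qquad d_X(g_{vv'}x,x')
\]
satisfy the triangle inequalities up to an error $3r$. The actual distances
exceed them by amounts in $[c-2\delta,c]$, and $2(c-2\delta)=c+3r$.
The last assertion follows from the formulas and the surjectivity of $F_v$.
\end{proof}

\subsection*{An ambient space}
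Let $\kappa$ be an infinite cardinal bounding the sizes of all $U_Y$. We use
a geodesic space $\mathbb U$ that contains a copy of every metric space of
size at most $\kappa$, and in which every isometry between subsets of size
at most $\kappa$ extends to a surjective isometry. This is a standard
variant of the Urysohn space (compare \cite{Katetov}), built as follows.

Start with $L_0=\ell^\infty(\kappa)$. Given $L_\beta$, glue a new copy of
$L_\beta$ to it along each isometry between nonempty subsets of $L_\beta$,
and embed the result in a Banach space $L_{\beta+1}$. Each such partial
isometry then extends to an isometric embedding $L_\beta\to L_{\beta+1}$.
Take unions at limit ordinals and put
$\mathbb U=\bigcup_{\beta<\kappa^+}L_\beta$. A partial isometry of size at
most $\kappa$ lies in some $L_\beta$. Extending it and its inverse
alternately gives a surjective isometry of $\mathbb U$.

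Consequently, the isometry type of a union of at most $\kappa$ closed balls
in $\mathbb U$ depends only on the radii and the distances between the
centres. Since $\mathbb U$ is geodesic, moving the centres by at most
$\varepsilon$ and changing the radii by at most $\varepsilon'$ moves the
union by at most $\varepsilon+\varepsilon'$ in the Hausdorff distance.

\subsection*{The homotopy}
Embed the metric quotient of $U_Y$ in $\mathbb U$. Let $H_Y(a)$ be the union
of the closed $a$-balls about the points of $\Lambda$. Let $H_Y(a,b)$ be its
union with the closed balls of radius $b\,w(o,v)$ about the points
$(v,x)\in\Omega\times X$. Follow in turn the three paths
\[
 H_Y(2ct),\qquad H_Y(2c,2ct),\qquad H_Y(2c(1-t),2c)\qquad(0\le t\le1).
\]
They start at $Y$, and they fit together because $H_Y(2c,0)=H_Y(2c)$ by
Lemma~\ref{lem:tree-metric}. Each is $2c$-Lipschitz in $t$ and stays within
$3c$ of $Y$.

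\paragraph{The endpoint.}
Let $v_0$ be joined to $o$ by an edge of weight $1$. Then $w(o,v)=w(v_0,v)$
for all $v$. The balls of radius $2c$ about $\{v_0\}\times X$ cover
$\Lambda$. So $H_Y(0,2c)$ is the union of the balls of radius $2c\,w(v_0,v)$
about the points $(v,x)$ with $w(v_0,v)>0$. These radii, and the distances
between these centres, are determined by the labelled tree rooted at the
white vertex $v_0$. Hence the endpoint does not depend on $Y$.

\paragraph{Joint continuity.}
Let $Y,Z\in\cA$ and $2d_{\gh}(Y,Z)<\varepsilon<\delta/2$. Take $\gamma$ from
\eqref{eq:permutation} for a correspondence of distortion less than
$\varepsilon$, and regard it as a generator of $\Gamma$. Then
$|w_Y(i)-w_Z(\gamma i)|\le\varepsilon/\delta$. Let $\bar o$ be the black
vertex chosen for $Z$. For each $i$, identify the branch behind the edge
$(Y,i)$ at $o$ with the branch behind $(Z,\gamma i)$ at $\bar o$ by an
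isomorphism of rooted labelled trees. This gives a bijection
$v\mapsto\bar v$ of the white vertices with
$|w(o,v)-w(\bar o,\bar v)|\le\varepsilon/\delta$.

Keep only the vertices for which both weights are positive; this includes
all vertices of weight $1$ on either side. A discarded vertex has weight
less than $1/2$, so its balls have radius less than $c$. By
Lemma~\ref{lem:tree-metric}, they are covered by the balls about $\Lambda$
on the second path, and by the balls about a copy of weight $1$ on the
third. Discarding them therefore changes none of the spaces.

For the vertices kept, \eqref{eq:transition} gives
$g_{\bar v\bar v'}=g_{vv'}$, and $F_{\bar v}\circ\gamma=F_v$. Hence the
bijection $\lambda\mapsto\gamma\lambda$, $(v,x)\mapsto(\bar v,x)$ between
the two sets of centres has distortion at most $\varepsilon$. Realize both
sets in one metric space with corresponding points at distance at most
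$\varepsilon$, and embed that space in $\mathbb U$. Corresponding radii
differ by at most $2c\varepsilon/\delta$. So at every time the spaces
obtained from $Y$ and $Z$ are at Gromov--Hausdorff distance at most
$(1+2c/\delta)\varepsilon$. Together with the estimate in $t$, this proves
joint continuity and completes the proof of Theorem~\ref{thm:main}. \qed

\section{Examples}\label{sec:examples}

\begin{lemma}\label{lem:tame}
A proper metric space whose isometry group is cocompact or discrete is tame.
\end{lemma}
\begin{proof}
We use two results on a compactly generated locally compact group. Its
elements with relatively compact conjugacy class form a closed subgroup
\cite[Theorem~2.8]{Cornulier}. If this subgroup is the whole group, there is
a compact characteristic subgroup with quotient $\R^a\times\Z^b$
\cite[Theorem~3.20]{GM}. We combine them as in
\cite[Proposition~C.3]{Hrushovski}.

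The group $G$ is locally compact, and $G_R$ is compact by the
Arzel\`a--Ascoli theorem. Let $N$ be the closure of the subgroup generated
by $G_R$. It is normal in $G$, and it is generated by $G_R$ together with a
compact neighbourhood of the identity in $N$. Since $G_R$ is invariant under
conjugation, the two results give a proper homomorphism $\pi$ of $N$ onto
$\R^a\times\Z^b\subset V=\R^{a+b}$ whose kernel is normal in $G$.
Conjugation induces a linear action of $G$ on $V$. The set $\pi(G_R)$ is
compact, symmetric and invariant, and it spans $V$. Its convex hull is thus
the unit ball of an invariant norm.

For $\rho>0$, the set $\pi^{-1}(V_\rho)$ is compact and invariant under
conjugation by $G$. Displacement is bounded on it. In the cocompact case
this is because, by invariance, it suffices to bound $d(nx,x)$ for $x$ in a
fixed compact set. In the discrete case the set is finite, and each of its
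elements is a product of elements of $G_R$. For large $\rho$ there is a
constant $C$ such that every $n\in N$ is a product of at most
$C(\|\pi(n)\|+1)$ elements of this set. Hence $|n|\le C'(\|\pi(n)\|+1)$ for
some $C'>0$. Multiplying the norm by $C'$ gives an $R$-linearization.
\end{proof}

We now prove Corollary~\ref{cor:examples}.

\paragraph{Normed spaces.}
A normed space and its completion are the same point of the cloud, so let
$X$ be a real Banach space. By the \v Semrl--V\"ais\"al\"a theorem
\cite{SV}, a self-map of distortion at most $\delta$ with coarsely dense
image is within $2\delta$ of a surjective affine isometry. Applying this to
a selection from a correspondence gives $\varphi(\delta)\le3\delta$. By the
Mazur--Ulam theorem, the isometries of finite displacement are the
translations. They form an exact $R$-linearization for every $R$, with $G$
acting by linear parts. Now Theorem~\ref{thm:main}(c) gives (i).

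\paragraph{Cones.}
Let $X\subset\R^n$ be closed, with $tX=X$ for all $t>0$. We may assume that
$X$ spans $\R^n$. We follow the rescaling argument of \cite{HU}. Let $f$ be a
selection from a self-correspondence $Q$ with $\dis Q\le\delta$, and put
$p=f(0)$ and $F=f-p$. Let $Ux$ be the limit of $F(kx)/k$ along a
nonprincipal ultrafilter on $\mathbb N$. Then $U:X\to X$ preserves distances
and fixes $0$, so it extends to an orthogonal map. It is onto $X$, since the
unit vectors of $X$ form a compact set. For a unit vector $\xi\in X$, the
numbers
\[
 \|k\xi-x\|-\|k\xi\|\quad\text{and}\quad\|F(k\xi)-F(x)\|-\|F(k\xi)\|
\]
differ by at most $2\delta$. In the limit,
$|\langle F(x)-Ux,U\xi\rangle|\le2\delta$. These vectors $U\xi$ span $\R^n$,
so $Q$ is within $C\delta$ of the map $x\mapsto Ux+p$, where $C$ depends only
on $X$. In particular $d_{\hd}(X+p,X)\le C\delta$.

The function $p\mapsto d_{\hd}(X+p,X)$ is a seminorm on $\R^n$ with kernel
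$V=\{p:X+p=X\}$. Therefore $\dist(p,V)\le C'\delta$, and
$\varphi(\delta)\le(C+C')\delta$. The case $\delta=0$ shows that the
isometries of finite displacement are the translations by $V$. They give
exact linearizations, and (ii) follows.

\paragraph{Groups, buildings and Teichm\"uller spaces.}
A finitely generated group with a word metric is tame by
Lemma~\ref{lem:tame}. Its distances are integers, so $\varphi(\delta)=0$ for
$\delta<1$, and $N=\{1\}$, $V=\{0\}$ is an exact $\frac12$-linearization.
This gives the general statement in (iii).

A space is stable whenever each of its self-quasi-isometries is within a
distance of an isometry that depends only on the quasi-isometry constants.
This property is known for the extended mapping class groups in (iii)
\cite[Theorem~1.1]{BKMM} (see also \cite{Ham}) and for the Teichm\"uller
spaces in (vi) \cite[Theorem~1.1]{EMR} (see also \cite{Bow}). For the
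buildings in (v) it is known with ``homothety'' in place of ``isometry''
\cite[Theorem~1.1.3]{KL}, and a homothety of finite distortion is an
isometry. The buildings are proper and cocompact. Teichm\"uller space is
proper, and its isometry group is discrete by Royden's theorem
\cite{Royden}. Lemma~\ref{lem:tame} and Theorem~\ref{thm:main} give (iii),
(v) and (vi).

\paragraph{Symmetric spaces.}
A compact factor does not change the cloud. So let $X=\R^n\times Z$, where
$Z$ is of noncompact type and has no real or complex hyperbolic factor. By
Lemma~\ref{lem:tame}, only stability has to be checked. Below,
\emph{bounded} means bounded in terms of $X$ and $\delta$.

By \cite[Theorem~1.1.2]{KL}, a quasi-isometry of $X$ covers, up to a
controlled error, a product of quasi-isometries between the irreducible
factors of $Z$, with controlled constants. Quasi-isometric factors are
homothetic, and each of these maps is at a controlled distance from a
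homothety. In higher rank this is \cite[Theorem~1.1.3]{KL}. For the
quaternionic spaces and the Cayley plane it is Pansu's theorem \cite{Pansu},
the bound being uniform by the Morse lemma.

Thus a self-correspondence of distortion at most $\delta$ is at bounded
distance from a map $(v,z)\mapsto(f_z(v),h(z))$, where $h$ is a product of
homotheties between factors and has bounded bi-Lipschitz constant. Each
$f_z$ then has bounded distortion and coarsely dense image. So it is at
bounded distance from an isometry $v\mapsto U_zv+b_z$. For fixed $z,z'$, the
difference $f_z(v)-f_{z'}(v)$ has finite supremum over $v$, so $U_z=U$ is
independent of $z$. Compare the points $(v,z)$ and $(0,z')$, and let $Uv$
tend to infinity in the direction of $b_z-b_{z'}$. Under
$(v,z)\mapsto(Uv+b_z,h(z))$ the change in their distance tends to
$\|b_z-b_{z'}\|$, which is therefore bounded. Hence the correspondence is at
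bounded distance from a map $(v,z)\mapsto(Uv+b,h(z))$. This map has finite
distortion, so all the ratios of $h$ equal $1$, and it is an isometry. This
proves (iv). \qed

\section{Uniformity cannot be dropped}\label{sec:sharp}

We prove Theorem~\ref{thm:sharp}. As in \cite{MNN}, loops are detected by a
phase. Here there is a sequence of phases, defined on larger and larger
balls and detecting smaller and smaller loops.

For $j\ge1$ put $n_j=(j+1)^2$. Let $X_j\subset\Z/6n_j\Z$ consist of the
residues congruent to $0$, $1$ or $3$ modulo $6$, and let $c_j$ be the cyclic
distance. The successive gaps are $1,2,3,1,2,3,\dots$, so the isometries of
$(X_j,c_j)$ are the rotations by multiples of $6$. For $s\in[0,1]$ define a
metric on $X_j$ by
\[
 d_j^s(x,y)=L_jc_j(x,y)+a_j^s(x)+a_j^s(y)\quad(x\ne y),\qquad
 a_j^s(x)=j\Bigl(1+\cos\frac{2\pi(x/6-s)}{n_j}\Bigr).
\]
The increasing constants $L_j$ are chosen inductively so that
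\[
 L_j>2(\Delta_j+5j),\qquad\Delta_j=\sum_{i<j}\diam(X_i,d_i^0).
\]
Let $X$ be the set of sequences $(x_j)\in\prod_jX_j$ with finitely many
nonzero terms, with the metric $\sum_jd_j^0(x_j,y_j)$. Its balls are finite.

\begin{lemma}\label{lem:rotation}
Let $Q$ be a self-correspondence of $X$. For each $j\ge\dis Q$ there is a
rotation $\rho_j$ of $X_j$ such that $x'_j=\rho_j(x_j)$ for all
$(x,x')\in Q$.
\end{lemma}
\begin{proof}
A \emph{$j$-cluster} is the set of sequences with prescribed coordinates of
index at least $j$. It has diameter $\Delta_j$, and distinct $j$-clusters
are at distance at least $L_j>\Delta_j+j$. Thus $Q$ induces a permutation of
the $j$-clusters, and likewise of the $(j+1)$-clusters. Each $(j+1)$-cluster
$U$ therefore determines a permutation $\rho_U$ of $X_j$ with
$x'_j=\rho_U(x_j)$ for $(x,x')\in Q$, $x\in U$.

Let $U,U'$ be $(j+1)$-clusters, possibly equal. The distance from $x\in U$
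to $y\in U'$ is the sum of a number depending only on $U$ and $U'$, the term
$L_jc_j(x_j,y_j)$, and a term in $[0,\Delta_j+4j]$. Hence the integer
\[
 c_j(\rho_Ua,\rho_{U'}b)-c_j(a,b),
\]
multiplied by $L_j$, is within $\Delta_j+5j<L_j/2$ of a number independent
of $a,b\in X_j$. So this integer is constant. Its sum over all $a,b$ is zero,
so it vanishes. Taking $a=b$ gives $\rho_U=\rho_{U'}$, and this common
permutation is an isometry of $c_j$.
\end{proof}

The zero sequence has a partner with finitely many nonzero terms. So if
$\dis Q<\infty$, then $\rho_j$ is the identity for all large $j$, and $Q$ is
at finite distance from the identity of $X$.

\paragraph{The phase.}
Fix $j$ so large that $4\pi j/n_j<j/2$, and write $n=n_j$. Given
$Y\in B_{j/2}$, take a correspondence $Q\subset X\times Y$ with
$\dis Q<j/2$. For $k\in\Z/n\Z$, let $u_Q(k)$ be the supremum of $d(y,y')$
over all $(x,y),(x',y')\in Q$ with $x_j=6k$, $x'_j=6k+1$ and $x_l=x'_l$ for
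$l>j$. Put
\[
 z_Q=\frac1n\sum_{k}u_Q(k)e^{2\pi ik/n},\qquad\theta(Y)=z_Q^n .
\]
For another choice $Q'$, apply Lemma~\ref{lem:rotation} to the composition
of $Q$ with the inverse of $Q'$, in every coordinate of index at least $j$.
It shows that $u_{Q'}$ is a cyclic shift of $u_Q$, so $\theta(Y)$ is
unchanged. Composing $Q$ with a correspondence of distortion $\varepsilon$
changes $u_Q$ by at most $\varepsilon$. Hence $\theta$ is well defined and
continuous on $B_{j/2}$.

Let $X^s$ be obtained from $X$ by replacing $d_j^0$ with $d_j^s$ in the $j$th
coordinate alone. The identity between $X^s$ and $X^t$ has distortion at most
$4\pi j|s-t|/n$. Rotation of that coordinate by $6$ is an isometry from $X$
to $X^1$. So $s\mapsto X^s$ is a loop $\sigma_j$ based at $X$, on which
$D\le4\pi j/n$. For the identity correspondence between $X$ and $X^s$,
\[
 u(k)=\Delta_j+L_j+a_j^s(6k)+a_j^s(6k+1),\qquad
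 z=e^{2\pi is/n}z_0,\qquad z_0=\frac j2\bigl(1+e^{-\pi i/(3n)}\bigr).
\]
We have $|z_0|>j/2$, whereas $|z_Q-z_0|\le\dis Q<j/2$ for every $Q$ as
above. So $\theta$ has no zero on $B_{j/2}$. Since
$\theta(X^s)=e^{2\pi is}z_0^n$, the loop $\sigma_j$ is not null-homotopic in
$B_{j/2}$.

\paragraph{The compact set.}
The loops $\sigma_j$ pass through $X$ and their diameters tend to zero, so
their union $\cA$ is compact. Suppose that $\cA\to[X]$ were null-homotopic.
The image of the homotopy would be compact, and hence contained in
$B_{j/2}$ for large $j$. Then $\sigma_j$ would contract in $B_{j/2}$, a
contradiction. This proves Theorem~\ref{thm:sharp}. \qed

\begin{thebibliography}{99}
\small
\bibitem{AE} F.~D.~Ancel, R.~D.~Edwards, \emph{Is a monotone union of
contractible open sets contractible?}, preprint, 2016.
\bibitem{BKMM} J.~Behrstock, B.~Kleiner, Y.~Minsky, L.~Mosher,
\emph{Geometry and rigidity of mapping class groups}, Geom. Topol.
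\textbf{16} (2012), 781--888; \arxiv{0801.2006}.
\bibitem{BT} S.~A.~Bogatyy, A.~A.~Tuzhilin, \emph{Gromov--Hausdorff class:
its completeness and cloud geometry}, \arxiv{2110.06101}.
\bibitem{Bow} B.~H.~Bowditch, \emph{Large-scale rank and rigidity of the
Teichm\"uller metric}, J. Topol. \textbf{9} (2016), 985--1020.
\bibitem{Cornulier} Y.~Cornulier, \emph{Commability and focal locally
compact groups}, Indiana Univ. Math. J. \textbf{64} (2015), 115--150;
corrected version \arxiv{1306.4194}.
\bibitem{EMR} A.~Eskin, H.~Masur, K.~Rafi, \emph{Rigidity of Teichm\"uller
space}, Geom. Topol. \textbf{22} (2018), 4259--4306; \arxiv{1506.04774}.
\bibitem{Gromov} M.~Gromov, \emph{Metric Structures for Riemannian and
Non-Riemannian Spaces}, Birkh\"auser, 1999.
\bibitem{GM} S.~Grosser, M.~Moskowitz, \emph{Compactness conditions in
topological groups}, J. Reine Angew. Math. \textbf{246} (1971), 1--40.
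\bibitem{Ham} U.~Hamenst\"adt, \emph{Geometry of the mapping class groups
III: Quasi-isometric rigidity}, \arxiv{math/0512429}.
\bibitem{Hatcher} A.~Hatcher, \emph{Algebraic Topology}, Cambridge
University Press, 2002.
\bibitem{Hrushovski} E.~Hrushovski, \emph{Beyond the Lascar group},
\arxiv{2011.12009}.
\bibitem{HU} D.~H.~Hyers, S.~M.~Ulam, \emph{On approximate isometries},
Bull. Amer. Math. Soc. \textbf{51} (1945), 288--292.
\bibitem{Katetov} M.~Kat\v etov, \emph{On universal metric spaces}, in:
General Topology and its Relations to Modern Analysis and Algebra VI,
Heldermann, 1988, 323--330.
\bibitem{KL} B.~Kleiner, B.~Leeb, \emph{Rigidity of quasi-isometries for
symmetric spaces and Euclidean buildings}, Publ. Math. IH\'ES \textbf{86}
(1997), 115--197.
\bibitem{M} I.~N.~Mikhailov, \emph{Contractibility of the Gromov--Hausdorff
cloud of a normed space}, \arxiv{2605.19680}.
\bibitem{MNN} I.~N.~Mikhailov, A.~V.~Naianzin, B.~A.~Nesterov,
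\emph{Homotopy types and Lipschitz distances of Gromov--Hausdorff clouds},
\arxiv{2612.33437}.
\bibitem{Pansu} P.~Pansu, \emph{M\'etriques de Carnot--Carath\'eodory et
quasiisom\'etries des espaces sym\'etriques de rang un}, Ann. of Math.
\textbf{129} (1989), 1--60.
\bibitem{Rolli} P.~Rolli, \emph{Quasi-morphisms on free groups},
\arxiv{0911.4234}.
\bibitem{Royden} H.~L.~Royden, \emph{Automorphisms and isometries of
Teichm\"uller space}, Ann. of Math. Studies \textbf{66} (1971), 369--383.
\bibitem{SV} P.~\v Semrl, J.~V\"ais\"al\"a, \emph{Nonsurjective
nearisometries of Banach spaces}, J. Funct. Anal. \textbf{198} (2003),
268--278.
\bibitem{Strom} A.~Str\o m, \emph{Note on cofibrations}, Math. Scand.
\textbf{19} (1966), 11--14.
\end{thebibliography}
\end{document}
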